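\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\widetilde{p}}
\newcommand{\q}{\widetilde{q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}

\title[Angular integrability and radial weights]
{The Stein--Weiss inequality with angular integrability
and arbitrary radial weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the pairs of radial weights for which the fractional
integral is bounded from $L^{p}_{|x|}L^{\p}_{\theta}$ to
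$L^{q}_{|x|}L^{\q}_{\theta}$, for all $1\le p,q,\p,\q\le\infty$.
No doubling, monotonicity or $A_\infty$ condition is assumed. This extends
the theorem of D'Ancona and Luc\`a, which gives sufficient conditions for
power weights when $p\le q$ and $\p\le\q$.
\end{abstract}

\maketitle

\section*{Introduction}

We study weighted estimates for the fractional integral
\[
 T_\gamma\phi(x)=\int_{\R^n}\frac{\phi(y)}{|x-y|^\gamma}\,dy,
 \qquad n\ge2,\quad 0<\gamma<n .
\]
This operator behaves better on radial functions than on general ones.
D'Ancona and Luc\`a \cite{DL,Lu} showed that the gain can be measured by
integrability in the angular variable, that is, by the norms
\[
 \|\phi\|_{L^pL^{\p}}=\Big(\int_0^\infty
 \|\phi(\rho\,\cdot)\|_{L^{\p}(\Sph)}^p\,\rho^{n-1}d\rho\Big)^{1/p},
\]
with the usual change when $p=\infty$. Their theorem, like that of Stein
and Weiss, is about powers of $|x|$. In ordinary Lebesgue spaces one has
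instead a two-weight theory, which describes all the admissible weights.

Here we give such a description for the mixed norms. It covers all radial
weights and all exponents $1\le p,q,\p,\q\le\infty$, and it determines the
norm of the operator up to factors independent of the weights. The answer
has a feature that Young's inequality on $SO(n)$, the tool used in
\cite{DL}, cannot detect: it depends on $\p$ and $\q$ separately, and not
only on $1/\p-1/\q$. The reason is that, when $1<\p<\q$, a function on the
sphere cannot be close to extremal at many angular scales at once.

The results are stated in Section \ref{s:results}. In Section \ref{s:red}
we eliminate the angular variable, and in Sections
\ref{s:less}--\ref{s:greater} we solve the resulting problem on the line.
Section \ref{s:nonrad} contains a partial result for nonradial weights.

\section{The Stein--Weiss inequality with radial weights}\label{s:results}

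Given measurable $v,w\ge0$, let $N\in[0,\infty]$ be the best constant in
\begin{equation}\label{main}
 \|v\,T_\gamma(w\phi)\|_{L^qL^{\q}}\le N\|\phi\|_{L^pL^{\p}} .
\end{equation}
The starting point is the following result, which is part of
\cite[Theorem 1.3]{Lu}.

\begin{theorem}[\cite{DL,Lu}]\label{t:DL}
Let $1<p<q<\infty$, $1\le\p\le\q\le\infty$ and
\begin{equation}\label{condDL}
\begin{gathered}
 \alpha<\frac n{p'},\qquad\beta<\frac nq,\qquad
 \alpha+\beta+\gamma=\frac n{p'}+\frac nq,\\
 \alpha+\beta\ge(n-1)\Big(\frac1q-\frac1p+\frac1{\p}-\frac1{\q}\Big).
\end{gathered}
\end{equation}
Then $N<\infty$ for $w=|x|^{-\alpha}$, $v=|x|^{-\beta}$. If the last
inequality is strict, one may take $1\le p\le q\le\infty$.
\end{theorem}

This unifies the inequality of Stein and Weiss \cite{SW}, whose conditions
are all necessary (see \cite{Ngo}), with its radial version
\cite{Ru,DDD}. For unweighted mixed norms on products of Euclidean spaces,
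the exact range of exponents is due to Chen and Sun \cite{CS}. In ordinary
Lebesgue spaces the two-weight problem was solved by Sawyer \cite{Sa} for
$p\le q$, with a simpler criterion of Gabidzashvili and Kokilashvili for
$p<q$ (see \cite{SWh,LSU}). For $q<p$ the dyadic problem was solved in
\cite{COV,Ta}. We know of no earlier characterization for \eqref{main}.

\subsection*{Notation}
From now on $1\le p,q,\p,\q\le\infty$. Implicit constants depend only on
these exponents and on $n,\gamma$. We write $[x]_a$ for the $\ell^a$ norm
of a sequence $x$.

Until Section \ref{s:nonrad} the weights are radial. We assume that $w$
and $v$ are locally in $L^{p'}$ and $L^q$, respectively, away from the
origin. This is forced by \eqref{main} unless one of them vanishes a.e.
For $s\in\R$ and intervals $I\subset\R$ put
\begin{gather*}
 w_0(s)=e^{(\frac n{p'}-\frac\gamma2)s}w(e^s),\qquad
 v_0(s)=e^{(\frac nq-\frac\gamma2)s}v(e^s),\\
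 W(I)=\|w_0\|_{L^{p'}(I)},\qquad V(I)=\|v_0\|_{L^q(I)} .
\end{gather*}
Let $H$ be the $L^p(\R)\to L^q(\R)$ norm of
$f\mapsto v_0\,(e^{-\gamma|\cdot|/2}*(w_0f))$. This is a sum of two Hardy
operators, so $H$ is known \cite[\S1.3]{Ma}, \cite{SS}. If
$W_\pm(s)=\|e^{-\gamma u/2}w_0(s\pm u)\|_{L^{p'}(u>0)}$ and
$V_\pm(s)=\|e^{-\gamma u/2}v_0(s\pm u)\|_{L^{q}(u>0)}$, then
\[
 H\simeq\sum_\pm\sup_s W_\mp V_\pm\quad(p\le q),\qquad
 H^r\simeq\sum_\pm\int_\R W_\mp^rV_\pm^{r-q}v_0^q\,ds\quad(q<p),
\]
where $1/r=1/q-1/p$.

The angular exponents enter through three numbers:
\begin{gather*}
 d=(n-1)\Big(1-\Big(\frac1{\p}-\frac1{\q}\Big)_+\Big),\\
 a=\begin{cases}\p&\text{if }1<\p<\q,\\ \infty&\text{otherwise,}\end{cases}
 \qquad
 b=\begin{cases}\q&\text{if }\p<\q<\infty,\\ 1&\text{otherwise.}\end{cases}
\end{gather*}
Thus $a<b$ if $1<\p<\q<\infty$. In all other cases $b<a$, and $a=\infty$
or $b=1$. We also set
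\[
 \frac1t=\Big(\frac1q-\frac1a\Big)_+,\qquad
 \frac1{t^*}=\Big(\frac1b-\frac1p\Big)_+,\qquad
 \frac1h=\Big(\frac1b-\frac1a\Big)_+ .
\]
By \emph{duality} we mean the exchange of $(p,\p,w)$ and $(q',\q',v)$. It
preserves $N,H,d,h,r$, and it exchanges $a$ with $b'$ and $t$ with $t^*$.

\subsection*{The results}
When the kernel is not too singular only the Hardy operators matter.

\begin{theorem}\label{t:reg}
If $\gamma<d$, or if $\gamma=d$ and $a<b$, then $N\simeq H$.
\end{theorem}

We call the remaining cases \emph{singular}. In them we define, for $j\ge0$,
\[
 K_j=2^{j\mu},\qquad
 (\mu,\tau_j)=\begin{cases}
 (\gamma-d,\ 2^{-j})&\text{if }\gamma>d,\\
 (1/h,\ 2^{1-2^j})&\text{if }\gamma=d\text{ and }b<a,\end{cases}
\]
and $I_j(s)=(s-\tau_j,s+\tau_j)$. Our main result is the following.

\begin{theorem}\label{t:less}
In the singular cases, let $p<q$ or $p=q\in\{1,\infty\}$. Then
$N\simeq H+L+L^*$, where
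\begin{align*}
 L&=\sup_{s\in\R,\ m\ge0}W(I_m(s))\,
   \big[\big(K_jV(I_j(s))\big)_{0\le j\le m}\big]_{t},\\
 L^*&=\sup_{s\in\R,\ m\ge0}V(I_m(s))\,
   \big[\big(K_jW(I_j(s))\big)_{0\le j\le m}\big]_{t^*}.
\end{align*}
\end{theorem}

For the other exponents we have $p>1$ and $q<\infty$, and we use the
measures $d\sigma=w_0^{p'}ds$ and $d\nu=v_0^q\,ds$. For
$s_0\in\{0,\frac13\}$ let $\D_j$ be the family of intervals
$s_0+[k\tau_j,(k+1)\tau_j)$, $k\in\mathbb Z$, and let
$\D=\bigcup_{j\ge0}\D_j$. This gives two grids, and $\sum_\D$ denotes the
sum over both. For $I\in\D_j$ put
\[
 K_I=K_j,\qquad A_I=K_IW(I)V(I).
\]
Whenever $\sigma,\nu$ are used, the intervals with $A_I=0$ are discarded.
For a family of numbers $x=(x_I)$, we denote by $[x]_a$ the
\emph{function} $(\sum_Ix_I^a\one_I)^{1/a}$, with a supremum if $a=\infty$.

\begin{theorem}\label{t:equal}
In the singular cases, let $1<p=q<\infty$. Then
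$N\simeq H+\sum_\D(\sup_{I\in\D}A_I+S+S^*)$, where
\begin{align*}
 S&=\sup_{J\in\D}\sigma(J)^{-1/t}\big\|
 \big[\big(K_I\sigma(I)^{1/a'}\nu(I)^{1/a}\big)_{I\subseteq J}\big]_h
 \big\|_{L^t(\nu)}&&\text{if }p<a,\\
 S^*&=\sup_{J\in\D}\nu(J)^{-1/t^*}\big\|
 \big[\big(K_I\sigma(I)^{1/b'}\nu(I)^{1/b}\big)_{I\subseteq J}\big]_h
 \big\|_{L^{t^*}(\sigma)}&&\text{if }b<p,
\end{align*}
while $S=0$ if $a\le p$, and $S^*=0$ if $p\le b$.
\end{theorem}

When $q<p$ we define numbers $g_I$ recursively, starting from $\D_0$. Put
\[
 u_I=\sum_{P\supsetneq I}\frac{g_P}{\sigma(P)},\qquad
 u^*_I=\sum_{P\supsetneq I}\frac{g_P}{\nu(P)},
\]
and let $g_I$ be the largest positive solution of
\begin{equation}\label{rec}
 g^{1/r}=A_I\Big(\frac g{g+\sigma(I)u_I}\Big)^{\frac1a-\frac1p}
 \Big(\frac g{g+\nu(I)u^*_I}\Big)^{\frac1q-\frac1b},
\end{equation}
or $g_I=0$ if there is none. Thus $g_I=A_I^r$ on $\D_0$, and in general
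$g_I$ is determined by the masses of $I$ and of the finitely many intervals
containing it. Set $E=\sum_{I\in\D}g_I$.

There are two families of angular endpoints,
\begin{equation}\label{exc}
 \p=1,\quad p\le\q<\infty,\qquad\text{and}\qquad \q=\infty,\quad 1<\p\le q,
\end{equation}
for which $E$ is defined instead by the recursion \eqref{rec2} below.

\begin{theorem}\label{t:greater}
In the singular cases, let $1\le q<p\le\infty$. Then
$N\simeq H+\sum_\D E^{1/r}$.
\end{theorem}

The four theorems cover all exponents. In a large range they reduce to a
plain Muckenhoupt condition on spherical shells, with no tails and no
testing.

\begin{corollary}\label{c:simple}
Let $1<\p<\q<\infty$, $\gamma>d$, $p\le q$, $\p\le q$ and $p\le\q$. Then
\[
 N\simeq H+\sup_{|I|\le2}|I|^{d-\gamma}\,W(I)V(I).
\]
\end{corollary}

Indeed, here $t=t^*=\infty$, so $L=L^*$ is comparable to the supremum, and
$S=S^*=0$ when $p=q$. The bound $L\lesssim N$ is proved below for all $p,q$.

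\begin{remark}
\emph{(a) Power weights.} The first line of \eqref{condDL} says that
$w_0=e^{\delta s}$ and $v_0=e^{-\delta s}$ with $|\delta|<\gamma/2$. Then
$H<\infty$ for $p\le q$, and
$W(I_m(s))V(I_j(s))\simeq\tau_m^{1/p'}\tau_j^{1/q}$. The second line reads
$\gamma-d\le1/p'+1/q$, and Theorem \ref{t:DL} follows by summing geometric
series.

The statement in \cite{Lu} also allows $1<p=q<\infty$ with equality in
\eqref{condDL}. There $A_I\simeq1$, and Theorem \ref{t:equal} gives
$N<\infty$ exactly when $h=\infty$. So in that case the values $\p=1$ and
$\q=\infty$ have to be excluded, as in the flat setting of \cite{CS}.

\emph{(b) Weights singular on a sphere.} Let $1<p<q<\infty$, $1<\p<\q$ and
$0<\mu=\gamma-d\le1/p'+1/q$. For $\alpha>1/p'$ and $\beta>0$ take
\[
 w_0=|s|^{-1/p'}\big|\log|s|\big|^{-\alpha},\qquad
 v_0=|s|^{\mu-1/q}\big|\log|s|\big|^{\beta}\qquad\text{for }|s|<\tfrac12,
\]
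and zero elsewhere. Then $W(I_j(0))\simeq(1+j)^{1/p'-\alpha}$ and
$K_jV(I_j(0))\simeq(1+j)^\beta$. If $|s|\simeq2^{-k}$, the same upper
bounds hold for $I_j(s)$ when $j\le k+O(1)$. For larger $j$ one has
$W\lesssim2^{(k-j)/p'}k^{-\alpha}$ and
$K_jV\lesssim2^{(j-k)(\mu-1/q)}k^\beta$. By Theorem \ref{t:less},
\[
 N<\infty\quad\iff\quad
 \alpha-\beta\ge\frac1{p'}+\Big(\frac1q-\frac1{\p}\Big)_+ .
\]
The threshold can move with $\p$ while $1/\p-1/\q$ stays fixed.
\end{remark}

The proofs reduce \eqref{main} to a positive dyadic operator from
$L^p(\ell^a)$ to $L^q(\ell^b)$. Under assumptions on the lattices,
H\"anninen \cite{Ha} characterized lattice-valued dyadic operators for
$p\le q$ by testing on all bounded lattice-valued functions. Scalar inputs,
which correspond to $a=\infty$, are treated in \cite{Lai,CO,HV}, and the
case of a single measure in \cite{Ve}. We need conditions expressed through
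the weights alone, and we prove them directly.

\section{Reduction to the radial variable}\label{s:red}

All functions and sequences below are nonnegative. For $i\ge0$ and $f,g$ on
$\Sph$ let
\[
 B_i(f,g)=\iint_{|\theta-\theta'|<2^{-i}}f(\theta)g(\theta')\,d\theta\,d\theta'.
\]
The first lemma describes these forms at all scales simultaneously.

\begin{lemma}\label{l:ang}
\emph{(i)} There are sequences $x=x(f)$ and $y=y(g)$ such that
\[
 [x]_a\lesssim\|f\|_{\p},\qquad[y]_{b'}\lesssim\|g\|_{\q'},\qquad
 B_i(f,g)\lesssim2^{-id}x_iy_i\quad(i\ge0).
\]
\emph{(ii)} Given $(x_i)_{i\le M}$ and $(y_i)_{i\le M}$, there are functions
$f=f(x)$ and $g=g(y)$ such that
\[
 \|f\|_{\p}\lesssim[x]_a,\qquad\|g\|_{\q'}\lesssim[y]_{b'},\qquad
 B_i(f,g)\gtrsim2^{-id}x_iy_i\quad(i\le M).
\]
\end{lemma}

\begin{proof}
If $\p\ge\q$, then $a=b'=\infty$ and $d=n-1$. Part (i) is Young's
inequality with constant sequences, and for (ii) we take constant
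functions. So let $\p<\q$.

(i) Fix $\p<m<\q$ and put
$P_if(\theta)=2^{i(n-1)}\int_{|\theta-\theta'|<2^{1-i}}f(\theta')\,d\theta'$.
Two caps of radius $2^{1-i}$ whose centers are less than $2^{-i}$ apart
share a cap of radius $2^{-i}$. Hence
\[
 B_i(f,g)\lesssim2^{-i(n-1)}\int P_if\,P_ig\le2^{-id}x_iy_i,
\]
where
\[
 x_i=2^{-i(n-1)(\frac1{\p}-\frac1m)}\|P_if\|_m,\qquad
 y_i=2^{-i(n-1)(\frac1m-\frac1{\q})}\|P_ig\|_{m'}.
\]
Young's inequality gives
$2^{i(n-1)/m}\|P_if\|_m\lesssim2^{i(n-1)/k}\|f\|_k$ for $1\le k\le m$.
If $\p=1$, this is the required bound for $[x]_\infty$. If $\p>1$, we use
a device familiar from heat kernel estimates \cite{Gi}. Give the index $i$
the mass $2^{-i(n-1)}$. Then the sublinear map
$f\mapsto(2^{i(n-1)/m}\|P_if\|_m)_i$ is of weak type $(1,1)$ and $(m,m)$.
By Marcinkiewicz' theorem it is of strong type $(\p,\p)$, which says that
$[x]_{\p}\lesssim\|f\|_{\p}$. The argument for $y$ is the same.

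(ii) Let $C_i$ be concentric caps of radius $2^{-i-1}$. Take
$f=\max_{i\le M}x_i|C_i|^{-1/\p}\one_{C_i}$ if $\p>1$, and
$f=[x]_\infty|C_M|^{-1}\one_{C_M}$ if $\p=1$. Then $\|f\|_{\p}\le[x]_a$ and
$\int_{C_i}f\ge x_i|C_i|^{1/\p'}$. Define $g$ in the same way with the
exponent $\q'$, and use $B_i(f,g)\ge\int_{C_i}f\int_{C_i}g$.
\end{proof}

For sequences $F=(F_j)$ and $G=(G_j)$ of functions on $\R$ we write
$\|F\|=\|[F]_a\|_{L^p}$ and $\|G\|=\|[G]_{b'}\|_{L^{q'}}$. In the singular
cases, let $N_0$ and $N_\D$ be the corresponding norms of the bilinear forms
\begin{align*}
 \Lambda_0(F,G)&=\sum_jK_j\iint_{|s-s'|<2\tau_j}
   (F_jw_0)(s)\,(G_jv_0)(s')\,ds\,ds',\\
 \Lambda_\D(F,G)&=\sum_jK_j\sum_{I\in\D_j}\int_IF_jw_0\int_IG_jv_0 .
\end{align*}

\begin{proposition}\label{p:red}
In the singular cases, $N\simeq H+N_0\simeq H+\sum_\D N_\D$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{p:red} and Theorem \ref{t:reg}]
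Write $y=e^s\theta$, $x=e^{s'}\theta'$ and $\phi(y)=e^{-ns/p}f(s,\theta)$.
Then $N$ is the norm, on $L^p(\R;L^{\p})\times L^{q'}(\R;L^{\q'})$, of the
form with kernel $w_0(s)v_0(s')\mathcal K$, where
\[
 \mathcal K=\Big(4\sinh^2\frac{s-s'}2+|\theta-\theta'|^2\Big)^{-\gamma/2}.
\]
For each fixed $c>0$ we have
\[
 \mathcal K\simeq e^{-\gamma|s-s'|/2}+\sum_{i\ge0}2^{i\gamma}\,
 \one_{\{|s-s'|<c2^{-i}\}}\one_{\{|\theta-\theta'|<2^{-i}\}} .
\]
The first term gives a form of norm $\simeq H$. To the second we apply
Lemma \ref{l:ang} for each $s$ and $s'$, letting $M\to\infty$ in (ii). The
constructions in the lemma are explicit, hence measurable in $s,s'$. We
obtain $N\simeq H+N^{(c)}$, where $N^{(c)}$ is the norm of
\[
 \sum_{i\ge0}2^{i(\gamma-d)}\iint_{|s-s'|<c2^{-i}}
 (F_iw_0)(s)\,(G_iv_0)(s')\,ds\,ds' .
\]
If $\gamma<d$, or if $\gamma=d$ and $a<b$, then
$\sum_i2^{i(\gamma-d)}F_i(s)G_i(s')\lesssim[F(s)]_a[G(s')]_{b'}$. Hence
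$N^{(c)}\lesssim H$, and Theorem \ref{t:reg} is proved.

In the singular cases we have $N_\D\le N_0$. So it suffices to show that
\[
 N^{(1/3)}\lesssim\sum_\D N_\D,\qquad N_0\lesssim H+N^{(2)}.
\]
The endpoints of the two families $\D_j$ are at least $\tau_j/3$ apart.
Therefore two points at distance less than $\tau_j/3$ lie in a common
interval of one of the families. This settles the case $\gamma>d$.

Let $\gamma=d$ and $b<a$. The block $\mathcal I_j=\{i:2^j-1\le i<2^{j+1}-1\}$
has $2^j$ elements, and $\tau_{j+1}<2^{-i}\le\tau_j$ on it. The first bound
follows from H\"older's inequality
\[
 \sum_{i\in\mathcal I_j}F_iG_i\le
 K_j[(F_i)_{i\in\mathcal I_j}]_a[(G_i)_{i\in\mathcal I_j}]_{b'}.
\]
For the second, the term $j=0$ of $\Lambda_0$ is controlled by $H$. The
other terms are controlled by $N^{(2)}$, tested on the sequences equal to
$2^{-(j-1)/a}F_j$ and $2^{-(j-1)/b'}G_j$ for $i\in\mathcal I_{j-1}$.
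\end{proof}

\section{The case $p<q$}\label{s:less}

We prove Theorem \ref{t:less}. For a sequence $z$ put
$\bar z_l=\sum_{j\le l}2^{-(l-j)\mu}z_j$. Since $\mu>0$,
\begin{equation}\label{bar}
 K_l\bar z_l=\sum_{j\le l}K_jz_j,\qquad[\bar z]_a\lesssim[z]_a .
\end{equation}

\subsection*{Necessity}
Fix $s,m$ and write $I_j=I_j(s)$. All indices run from $0$ to $m$. Test
$\Lambda_0$ on $F_j=\bar z_jf$, with $f$ supported in $I_m$. Taking the
supremum over $f$ and $G$ gives
\[
 W(I_m)\,\big\|v_0\,[(K_j\bar z_j\one_{I_j})_j]_b\big\|_{L^q}\lesssim N_0[z]_a .
\]
At a point for which $I_l$ is the smallest of these intervals containing
it, the $\ell^b$ norm is at least
$K_l\bar z_l\ge[(K_jz_j\one_{I_j})_j]_q$, by \eqref{bar}. Thus
\[
 W(I_m)\,[(K_jV(I_j)z_j)_j]_q\lesssim N_0[z]_a .
\]
The norm of a diagonal operator from $\ell^a$ to $\ell^q$ is the $\ell^t$
norm of its entries. So $L\lesssim N_0$, and $L^*\lesssim N_0$ by duality.

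\subsection*{Sufficiency}
We first bound the contribution of a single chain of intervals.

\begin{lemma}\label{l:chain}
Let $p\le q$ and $J_k\supset J_{k+1}\supset\dots\supset J_M$, with
$J_j\in\D_j$. Then
\[
 \sum_{j=k}^MK_j\int_{J_j}F_jw_0\int_{J_j}G_jv_0
 \lesssim(L+L^*)\,\|F\one_{J_k}\|\,\|G\one_{J_k}\| .
\]
\end{lemma}

\begin{proof}
Let $R_l=J_l\setminus J_{l+1}$ and $R_M=J_M$. The square $J_j\times J_j$ is
covered by the sets $J_l\times R_l$ and $R_l\times J_l$ with $l\ge j$. By
duality it is enough to treat those of the first kind. By \eqref{bar} they
contribute at most
\[
 \sum_lK_lV(J_l)\,z_l\,\|G\one_{R_l}\|,\qquad z_l=\int_{J_l}\bar F_lw_0 .
\]
The $R_l$ are disjoint, so we only have to show that
\begin{equation}\label{chain}
 [(K_lV(J_l)z_l)_l]_q\lesssim L\,\|F\one_{J_k}\| .
\end{equation}
For $i\in\mathbb Z$ let $\mathcal L_i=\{l:2^i<W(J_l)\le2^{i+1}\}$ and
$\Omega_i=\bigcup_{l\in\mathcal L_i}R_l$. Then
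$\|w_0\|_{L^{p'}(\Omega_i)}\le2^{i+1}$. If $l\in\mathcal L_i$, then $J_l$ is
contained in $\bigcup_{i'\le i}\Omega_{i'}$, up to a set on which $w_0=0$
a.e. The inequalities of Minkowski and H\"older give
\[
 [(z_l)_{l\in\mathcal L_i}]_a\le\sum_{i'\le i}\int_{\Omega_{i'}}[\bar F]_a\,w_0
 \lesssim\sum_{i'\le i}2^{i'}\|F\one_{\Omega_{i'}}\| .
\]
For $s\in J_M$ we have $J_l\subset I_l(s)$ for every $l$. The definition of
$L$, with $m=\max\mathcal L_i$, therefore gives
$[(K_lV(J_l))_{l\in\mathcal L_i}]_t\le2^{-i}L$. Since $1/q\le1/t+1/a$,
\[
 [(K_lV(J_l)z_l)_{l\in\mathcal L_i}]_q
 \lesssim L\sum_{i'\le i}2^{i'-i}\|F\one_{\Omega_{i'}}\| .
\]
Take the $\ell^q$ norm in $i$. As $p\le q$ and the $\Omega_i$ are disjoint,
\eqref{chain} follows.
\end{proof}

Now let $p<q$ and $\|F\|=\|G\|=1$. We split $\D$ into chains according to
mass, in the spirit of Christ and Kiselev \cite{CK}. The measure
$d\omega=([F]_a^p+[G]_{b'}^{q'})\,ds$ has total mass $2$, and intervals of
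mass zero contribute nothing. For $k\ge0$ the family
\[
 \{I\in\D:\ 2^{-k}<\omega(I)\le2^{1-k}\}
\]
has at most $2^{k+1}$ maximal elements. None of these contains two disjoint
members of the family, so the members contained in it form a chain. Lemma
\ref{l:chain}, with $M\to\infty$ if the chain is infinite, gives
\[
 \Lambda_\D(F,G)\lesssim(L+L^*)\sum_{k\ge0}2^k\,2^{-k(1/p+1/q')}\lesssim L+L^* .
\]

Finally let $p=q=1$, so that $t=a'$. Let $J_j(s)$ be the interval of $\D_j$
containing $s$. For a.e.\ $s$ we have $w_0(s)\le W(J_m(s))$ for all $m$.
Hence
\[
 \Lambda_\D(F,G)\le\|G\|\int w_0(s)\sum_jK_jV(J_j(s))F_j(s)\,ds
 \le L\,\|F\|\,\|G\| .
\]
The case $p=q=\infty$ is dual to this one. By Proposition \ref{p:red},
Theorem \ref{t:less} is proved.

\section{The case $p=q$}\label{s:equal}

In this section and the next we fix a grid $\D$, and $p>1$, $q<\infty$.
Replace $F,G$ by $w_0^{p'-1}F$, $v_0^{q-1}G$, so that from now on
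$\|F\|=\|[F]_a\|_{L^p(\sigma)}$ and $\|G\|=\|[G]_{b'}\|_{L^{q'}(\nu)}$. For
$I\in\D_j$ write $F_I=F_j\one_I$ and $G_I=G_j\one_I$. Let $\xi_I$ be the
$\sigma$-average of $F_I$ on $I$, and $\eta_I$ the $\nu$-average of $G_I$.
Put
\[
 \kappa_I=K_I\sigma(I),\qquad\lambda_I=\kappa_I\nu(I),\qquad
 \rho_I=\nu(I)/\sigma(I).
\]
Then $\Lambda_\D=\sum_I\lambda_I\xi_I\eta_I$, and $N_\D$ is the best constant in
\begin{equation}\label{op}
 \|[\kappa\xi]_b\|_{L^q(\nu)}\le N_\D\|F\| .
\end{equation}
We shall use Stein's inequality for conditional expectations
\cite[Chapter IV]{St}, which is Doob's inequality when $a=\infty$:
\begin{equation}\label{stein}
 \|[\xi]_a\|_{L^p(\sigma)}\lesssim\|F\|,\qquad1<p<\infty .
\end{equation}
We write $\Xi_I$ for the $\ell^a$ norm of the finite sequence
$(\xi_P)_{P\supseteq I}$. We also need an elementary fact. If
$0=z_{-1}\le z_0\le z_1\le\dots$ and $\vartheta>0$, then
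\begin{equation}\label{tele}
 \sum_{j:\,z_j>0}(z_j-z_{j-1})z_j^{\vartheta-1}\simeq\sup_jz_j^\vartheta ,
\end{equation}
because each term is comparable to $z_j^\vartheta-z_{j-1}^\vartheta$.

We now prove Theorem \ref{t:equal}. The numbers in the definition of $S$
are $c_I=\kappa_I\rho_I^{1/a}$.

\subsection*{Necessity}
Testing on a single interval gives $A_I\le N_\D$. By duality it remains to
prove $S\lesssim N_\D$ when $p<a$. Fix $J$, keep only finitely many
intervals $I\subseteq J$, and let $C=[c]_h$. We claim that there is a
family $z$ with
\begin{equation}\label{z}
 [z]_a\lesssim C^{t/a},\qquad[cz]_b\gtrsim C^{t/p}.
\end{equation}
(This step belongs to the one-measure theory of \cite{Ve}.)

If $h<\infty$, put $C_I^h=\sum_{P\supseteq I}c_P^h$ and
$z_I=c_I^{h/a}C_I^{(t-h)/a}$. Then $(c_Iz_I)^b=c_I^hC_I^{bt/p-h}$, and
\eqref{z} follows from \eqref{tele}.

If $h=\infty$, select the intervals which, for some $k\in\mathbb Z$, are
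maximal with $c_I>2^k$. Put $z_I=c_I^{t/a}$ on these and $z_I=0$ on the
others. Along the selected intervals containing a given point,
$\lceil\log_2c_I\rceil$ increases strictly, and the last $c_I$ is at least
$C/2$. Since $1+t/a=t/p$, we get \eqref{z} again.

Apply \eqref{op} to $F_I=z_I\rho_I^{1/a}\one_I$. H\"older's inequality gives
$\|F\|\le\sigma(J)^{1/t}\|[z]_a\|_{L^a(\nu)}$, so
\[
 \Big(\int C^td\nu\Big)^{1/p}\lesssim
 N_\D\,\sigma(J)^{1/t}\Big(\int C^td\nu\Big)^{1/a}.
\]
By monotone convergence, $S\lesssim N_\D$.

\subsection*{Sufficiency, first case: $a\le p\le b$}
By Jensen's inequality,
\[
 \int[\kappa\xi]_b^p\,d\nu\le\sum_IA_I^p\,\xi_I^p\sigma(I)
 \le\sup_IA_I^p\int[F]_p^p\,d\sigma\le\sup_IA_I^p\,\|F\|^p .
\]

\subsection*{Second case: $p<a$ and $p\le b$}
Let $J$ be maximal in the family $\{I:2^k<\Xi_I\le2^{k+1}\}$, and let
$\xi^J$ be the restriction of $\xi$ to the members of this family contained
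in $J$. Then $[\xi^J]_a\le2^{k+1}\one_J$. By H\"older's inequality, first
for sequences and then for integrals,
\begin{align*}
 \|[\kappa\xi^J]_b\|_{L^p(\nu)}
 &\le S\,\sigma(J)^{1/t}\,\|[\rho^{-1/a}\xi^J]_a\|_{L^a(\nu)}\\
 &\le S\,\sigma(J)^{1/t}\,\|[\xi^J]_a\|_{L^a(\sigma)}
 \le S\,2^{k+1}\sigma(J)^{1/p}.
\end{align*}
For fixed $k$ the intervals $J$ are disjoint and lie in $\{[\xi]_a>2^k\}$.
Since $p\le b$, we may add the $p$-th powers. With \eqref{stein} this gives
\[
 \int[\kappa\xi]_b^p\,d\nu\lesssim S^p\sum_k2^{kp}\sigma\{[\xi]_a>2^k\}
 \lesssim S^p\|F\|^p .
\]
The case $a\le p$, $b<p$ is dual to this one.

\subsection*{Third case: $b<p<a$}
By duality we may assume $a=\infty$. We use the dyadic form of Sawyer's
theorem \cite{NTV,LSU,Tr}. It states that, for $1<m<\infty$ and
$\beta_I\ge0$, the operator
$\mathcal Tf=\sum_I\beta_I\,\sigma(I)^{-1}(\int_If\,d\sigma)\one_I$ has
$L^m(\sigma)\to L^m(\nu)$ norm comparable to
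\[
 \sup_J\sigma(J)^{-1/m}\Big\|\sum_{I\subseteq J}\beta_I\one_I\Big\|_{L^m(\nu)}
 +\sup_J\nu(J)^{-1/m'}
 \Big\|\sum_{I\subseteq J}\beta_I\rho_I\one_I\Big\|_{L^{m'}(\sigma)} .
\]
It suffices to take $J\in\D$, since any other dyadic interval splits into
maximal members of $\D$. For $m=p/b$ and $\beta_I=\kappa_I^b$ the two
suprema are $S^b$ and $(S^*)^b$. By Jensen's inequality
$[\kappa\xi]_b^b\le\mathcal T([F]_\infty^b)$. Hence $N_\D\lesssim S+S^*$,
and Theorem \ref{t:equal} is proved.

\section{The case $q<p$}\label{s:greater}

By Proposition \ref{p:red}, Theorem \ref{t:greater} amounts to
$N_\D\simeq E^{1/r}$. The recursion produces both the test functions and
the upper bound, as in the primal-dual method for online algorithms
\cite{BN}. We leave the endpoints \eqref{exc} for the end of the section.

Put $U_I=u_I+g_I/\sigma(I)$ and $U=\sup_IU_I\one_I$, and define $U_I^*$ and
$U^*$ in the same way with $\nu$. Then $U_I,U_I^*>0$ and
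\[
 \int U\,d\sigma=\int U^*d\nu=E .
\]
For $g>0$ let
\[
 X_I(g)=\Big(\frac g{\sigma(I)}\Big)^{\frac1a}
        \Big(u_I+\frac g{\sigma(I)}\Big)^{\frac1p-\frac1a},\qquad
 Y_I(g)=\Big(\frac g{\nu(I)}\Big)^{\frac1{b'}}
        \Big(u^*_I+\frac g{\nu(I)}\Big)^{\frac1{q'}-\frac1{b'}} .
\]
Equation \eqref{rec} is equivalent to $\lambda_IX_I(g)Y_I(g)=g$. The left
side is $O(g^{1-1/r})$ as $g\to\infty$. So $g_I$ is well defined and, by
continuity,
\begin{equation}\label{max}
 \lambda_IX_I(g)Y_I(g)\le g\qquad\text{for all }g\ge g_I,\ g>0,
\end{equation}
with equality at $g=g_I$ if $g_I>0$.

\subsection*{Necessity}
Keep a finite family of intervals that contains the ancestors of its
members. This does not change their numbers $g_I$. We compute $U,U^*,E$
from this family. For $g_I>0$ take
\[
 F_I=X_I(g_I)\one_{I\cap\{U\le4U_I\}},\qquad
 G_I=Y_I(g_I)\one_{I\cap\{U^*\le4U_I^*\}},
\]
and take zero otherwise. Since $U_I\simeq U$ where $F_I\ne0$, we have
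$[F]_a\lesssim U^{1/p}$. Thus $\|F\|\lesssim E^{1/p}$, and likewise
$\|G\|\lesssim E^{1/q'}$.

Moreover $\Lambda_\D(F,G)=\sum g_I\alpha_I\beta_I$, where
$\alpha_I=\sigma(I\cap\{U\le4U_I\})/\sigma(I)$ and $\beta_I$ is the
analogous ratio for $\nu$. We have
\[
 \sum_Ig_I(1-\alpha_I)=\int\sum_{I\ni s,\ U_I<U(s)/4}\frac{g_I}{\sigma(I)}
 \,d\sigma(s)\le\frac E4,
\]
and the same holds for $\beta_I$. As
$\alpha_I\beta_I\ge\alpha_I+\beta_I-1$, we obtain
$E/2\le\Lambda_\D(F,G)\lesssim N_\D E^{1-1/r}$. Exhausting $\D$ gives
$E^{1/r}\lesssim N_\D$.

\medskip
For the converse we may assume $0<E<\infty$ and normalize
$\|F\|=E^{1/p}$, $\|G\|=E^{1/q'}$. We must show that
$\sum\lambda_I\xi_I\eta_I\lesssim E$.

\subsection*{Sufficiency, first case: $b<a$}
Since \eqref{exc} is excluded, we can choose
$\max(b,q)<m<\min(a,p)$. Then $\max(1/a,1/p)+\max(1/b',1/q')<1$, so
$X_I(g)Y_I(g)/g\to\infty$ as $g\to0$. Hence every $g_I$ is positive, and
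\[
 \lambda_I\xi_I\eta_I=g_I\,\frac{\xi_I}{X_I(g_I)}\,\frac{\eta_I}{Y_I(g_I)}
 \le g_I\Big(\frac{\xi_I}{X_I(g_I)}\Big)^m
   +g_I\Big(\frac{\eta_I}{Y_I(g_I)}\Big)^{m'} .
\]
We use Jensen's inequality, H\"older's inequality, and \eqref{tele} with
$\vartheta=(1-m/p)/(1-m/a)$. The first terms then add up to at most
\[
 \int\sum_IF_I^m(U_I-u_I)^{1-\frac ma}U_I^{\frac ma-\frac mp}\,d\sigma
 \lesssim\int[F]_a^m\,U^{1-\frac mp}\,d\sigma\le E .
\]
The second terms are treated in the same way.

\subsection*{Second case: $a<b$, $a\le p$ and $q\le b$}
When $\xi_I\eta_I>0$, apply \eqref{max} with the positive number
\[
 g=g_I+\sigma(I)\big(\xi_I^au_I^{1-a/p}+\xi_I^p\big)
 +\nu(I)\big(\eta_I^{b'}(u_I^*)^{1-b'/q'}+\eta_I^{q'}\big).
\]
If $p=\infty$, then $\xi_I\le1$ and the term $\xi_I^p$ is omitted. The same
convention applies when $q'=\infty$. Considering separately
$g\le\sigma(I)u_I$ and $g>\sigma(I)u_I$, we find $X_I(g)\gtrsim\xi_I$.
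Similarly $Y_I(g)\gtrsim\eta_I$. Thus $\lambda_I\xi_I\eta_I\lesssim g$.

By Jensen's inequality,
\[
 \sum_I\sigma(I)\xi_I^au_I^{1-a/p}\le\int[F]_a^a\,U^{1-a/p}d\sigma\le E,
 \qquad\sum_I\sigma(I)\xi_I^p\le\int[F]_a^p\,d\sigma=E .
\]
The terms containing $\eta_I$ are bounded in the same way.

\subsection*{Third case: $p<a<b$}
The case $a<b<q$ is dual to this one, and no other case is left apart from
\eqref{exc}. We need to transfer information from one measure to the other.
Put $Z_I=U_I+\rho_IU_I^*$.

\begin{lemma}\label{l:transfer}
For every family $\mathcal B\subset\D$,
\[
 \int\sup_{I\in\mathcal B}U_I^*\one_I\,d\nu
 \le8\int\sup_{I\in\mathcal B}Z_I\one_I\,d\sigma .
\]
\end{lemma}

\begin{proof}
Let $\mathcal B_k=\{I\in\mathcal B:2^k<Z_I\le2^{k+1}\}$, and let $J$ be
maximal in $\mathcal B_k$. If $I\in\mathcal B_k$ and $I\subseteq J$, then
$U_I^*=U_J^*+\sum_{I\subseteq P\subsetneq J}g_P/\nu(P)$. Each $P$ in this
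sum satisfies $U_P\le U_I\le2^{k+1}$. Hence
\[
 \int_J\sup_{I\in\mathcal B_k}U_I^*\one_I\,d\nu
 \le\sigma(J)\rho_JU_J^*
 +\int_J\sum_{P:\,U_P\le2^{k+1}}\frac{g_P}{\sigma(P)}\one_P\,d\sigma
 \le2^{k+2}\sigma(J).
\]
For fixed $k$ the intervals $J$ are disjoint and lie in
$\{\sup_{\mathcal B}Z_I\one_I>2^k\}$. Now sum over $J$ and $k$.
\end{proof}

Apply \eqref{max} with $g=\nu(I)U_I^*\ge g_I$. For this choice
$Y_I(g)\simeq(U_I^*)^{1/q'}$ and $u_I+g/\sigma(I)\simeq Z_I$. We get
\[
 \kappa_I^a\lesssim\rho_I^{-1}(U_I^*)^{a/q-1}Z_I^{1-a/p}.
\]
Let $\varepsilon=(a/p-1)/(a/q-1)$, which lies in $(0,1)$. Then
$[\kappa\xi]_b^q\le[\kappa\xi]_a^q\lesssim\Psi_1^{q/a}\Psi_2^{1-q/a}$, where
\[
 \Psi_1=\sum_{I:\,\xi_I>0}\rho_I^{-1}\xi_I^a\,\Xi_I^{p-a}\one_I,\qquad
 \Psi_2=\sup_IU_I^*\Big(\frac{\Xi_I^p}{Z_I}\Big)^\varepsilon\one_I .
\]
By \eqref{tele} and \eqref{stein},
$\int\Psi_1\,d\nu\simeq\int[\xi]_a^p\,d\sigma\lesssim E$. For $\Psi_2$ we
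apply Lemma \ref{l:transfer} to the families $\{I:\Xi_I^p\ge2^lZ_I\}$,
$l\ge0$:
\[
 \int\Psi_2\,d\nu\le\int U^*d\nu
 +8\sum_{l\ge0}2^{(l+1)\varepsilon}2^{-l}\int[\xi]_a^p\,d\sigma\lesssim E .
\]
Hence $\|[\kappa\xi]_b\|_{L^q(\nu)}\lesssim E^{1/q}$, which is the required
bound.

\subsection*{The endpoints \eqref{exc}}
In the first family $a=\infty$ and $q<p\le b<\infty$. The second family is
dual to it, and there $E$ is defined as the number attached to the dual
problem. Put
\[
 \vartheta=\frac qb<1,\qquad\Delta(M,z)=(M+z)^\vartheta-M^\vartheta,\qquad
 \Theta_I=\sum_{P\subseteq I}\kappa_P^b\one_P .
\]
The function $\Delta$ decreases in $M$, and it is increasing and
subadditive in $z$. For $0<\delta\le1$ it satisfies
$\Delta(M,\delta z)\le\Delta(\delta M,\delta z)=\delta^\vartheta\Delta(M,z)$.

For a family $y$ let $M_I(y)=\sum_{P\supsetneq I}(\kappa_Py_P)^b$ and
$\Phi(y)=\int[\kappa y]_b^q\,d\nu$. By \eqref{op},
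\begin{equation}\label{Phi}
 \Phi(y)\le N_\D^q\Big(\int[y]_\infty^p\,d\sigma\Big)^{q/p}.
\end{equation}
If $\int\Theta_I^\vartheta\,d\nu=\infty$ for some $I$, then $N_\D=\infty$,
and we set $E=\infty$. Otherwise we define $x_I$ recursively, starting from
$\D_0$. It is the largest $z\in2^{\mathbb Z}$ that either is the value of
$x$ at the parent of $I$ or satisfies
\begin{equation}\label{rec2}
 z^p\sigma(I)\le\int_I\Delta\big(M_I(x),z^b\Theta_I\big)\,d\nu .
\end{equation}
This makes sense because \eqref{rec2} fails for large $z$, and holds for
small $z$ when $I\in\D_0$. We set $E=\int[x]_\infty^p\,d\sigma$.

Consider any family $y_I\in2^{\mathbb Z}$ that does not decrease from
parent to child. Call $J$ a \emph{jump} if $J\in\D_0$ or if $y_J$ exceeds
the value at the parent. We claim that
\begin{equation}\label{jumps}
 \int[y]_\infty^p\,d\sigma\simeq\sum_{\text{jumps}}y_J^p\sigma(J),\qquad
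 \Phi(y)\simeq\sum_{\text{jumps}}\int_J\Delta\big(M_J(y),y_J^b\Theta_J\big)\,d\nu .
\end{equation}
The first relation holds because $y$ at least doubles at each jump. For the
second, let $J_1\supset J_2\supset\dots$ be the jumps containing a point
$s$. Put $m_k=M_{J_k}(y)$ and $m_\infty=[\kappa y]_b^b(s)$, with
$m_k=m_\infty$ if there is no $J_k$. Then $m_1=0$, $m_k\uparrow m_\infty$, and
\[
 m_{k+1}-m_k\le y_{J_k}^b\Theta_{J_k}(s)
 \le\sum_{i\ge0}2^{-ib}(m_{k+i+1}-m_{k+i}).
\]
By the properties of $\Delta$,
\[
 m_\infty^\vartheta\le\sum_k\Delta\big(m_k,y_{J_k}^b\Theta_{J_k}(s)\big)
 \le\sum_{i\ge0}2^{-iq}\sum_k(m_{k+i+1}^\vartheta-m_k^\vartheta)
 \lesssim m_\infty^\vartheta .
\]
Integrating in $s$ proves \eqref{jumps}.

For the necessity, keep finitely many intervals of $\D_0$ with their
descendants. Let $y$ agree with $x$ up to some generation and have no jumps
afterwards. At each jump \eqref{rec2} holds with $z=y_J$, and
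$M_J(x)=M_J(y)$. So \eqref{jumps} gives
$\int[y]_\infty^p\,d\sigma\lesssim\Phi(y)$. The integral is finite, so
\eqref{Phi} bounds it by a multiple of $N_\D^r$. In the limit,
$E\lesssim N_\D^r$.

For the sufficiency, let $\|F\|^p=E<\infty$. Let $y_I$ be the least element
of $2^{\mathbb Z}$ with $y_I\ge\max(2x_I,\Xi_I)$. Then \eqref{rec2} fails
for $z=y_I$, and $M_I(y)\ge M_I(x)$. By \eqref{jumps} and \eqref{stein},
\[
 \Phi(\xi)\le\Phi(y)\lesssim\sum_{\text{jumps}}y_J^p\sigma(J)
 \lesssim\int\big([x]_\infty^p+[\xi]_\infty^p\big)\,d\sigma\lesssim E .
\]
Thus $N_\D\lesssim E^{1/r}$, and Theorem \ref{t:greater} is proved.

\section{Nonradial weights}\label{s:nonrad}

Now let $v,w\ge0$ be arbitrary. For a ball $B$ with center $x_B$ and radius
$r_B$ put $k_B(x)=(r_B+|x-x_B|)^{-\gamma}$, and let
\[
 \Gamma=\sup_B\Big(\|w\one_B\|_{L^{p'}L^{\p'}}\|vk_B\|_{L^qL^{\q}}
 +\|wk_B\|_{L^{p'}L^{\p'}}\|v\one_B\|_{L^qL^{\q}}\Big).
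\]
The criterion of Gabidzashvili, Kokilashvili and Sawyer (see
\cite{SWh,LSU}) states that $N\simeq\Gamma$ when $1<p=\p<q=\q<\infty$. A
factorization extends it to part of the mixed range.

\begin{proposition}\label{p:nonrad}
Let $P=\max(p,\p)$ and $Q=\min(q,\q)$. If $P<Q$, then $N\simeq\Gamma$ for
all weights. If $P>Q$, the ratio $N/\Gamma$ is unbounded.
\end{proposition}

\begin{proof}
We always have $\Gamma\lesssim N$, because $|x-y|^{-\gamma}\ge k_B(x)$ for
$y\in B$.

Let $P<P_1<Q_1<Q$. Any $\phi\ge0$ of norm one in $L^pL^{\p}$ is a product
$\phi_0\chi$, where
\[
 \phi_0(x)=\phi(x)^{\p/P_1}\|\phi(|x|\,\cdot)\|_{L^{\p}}^{(p-\p)/P_1}.
\]
Here $\|\phi_0\|_{L^{P_1}}=1$, and $\chi$ has norm one in
$L^kL^{\widetilde k}$, where $1/k=1/p-1/P_1$ and
$1/\widetilde k=1/\p-1/P_1$. Factor a function of norm one in
$L^{q'}L^{\q'}$ in the same way as $\psi_0\chi^*$, with
$\|\psi_0\|_{L^{Q_1'}}=1$. By H\"older's inequality, the constant $\Gamma$
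of the weights $v\chi^*,w\chi$ for the exponents $P_1,Q_1$ is at most that
of $v,w$. The unmixed criterion now gives $N\lesssim\Gamma$.

Let $P>Q$. Fix distinct points $\theta_1,\dots,\theta_M\in\Sph$. For small
$\varepsilon$ let $D_i$ and $D_i'$ be the sets of points $\rho\theta$ with
$|\theta-\theta_i|<\varepsilon$ and with $\rho\in J_i$ and $\rho\in J_i'$,
respectively. The intervals $J_i\subset(1,1+\varepsilon)$ are all equal if
$P=\p$, and disjoint otherwise. The intervals
$J_i'\subset(1+2\varepsilon,1+3\varepsilon)$ are all equal if $Q=\q$, and
disjoint otherwise. Let $w$ be constant on each $D_i$ and $v$ be constant
on each $D_i'$, both zero elsewhere, with
\[
 \|w\one_{D_i}\|_{L^{p'}L^{\p'}}=\|v\one_{D_i'}\|_{L^qL^{\q}}
 =\varepsilon^{\gamma/2}.
\]
The function $\phi=\sum_i\one_{D_i}/\|\one_{D_i}\|_{L^pL^{\p}}$ has norm
$M^{1/P}$, and $T_\gamma(w\phi)\gtrsim\varepsilon^{-\gamma/2}$ on each
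$D_i'$. So $N\gtrsim M^{1/Q-1/P}$.

Balls with $r_B\ge\sqrt\varepsilon$ contribute
$O(M^2\varepsilon^{\gamma/2})$ to $\Gamma$. A smaller ball meets at most
one $D_i$. In that case $k_B\le\varepsilon^{-\gamma}$ on $D_i'$, and
$k_B\le\varepsilon^{-\gamma/2}$ on the other sets $D_l'$. The same is true
with the two families exchanged. Hence $\Gamma\le3$ when $\varepsilon$ is
small in terms of $M$.
\end{proof}

\section*{Outlooks and remarks}

For radial weights, Theorems \ref{t:reg}--\ref{t:greater} leave no exponent
out. They determine $N$ up to constants and say nothing about its exact
value or about extremal functions. For nonradial weights we have a
characterization only when $\max(p,\p)<\min(q,\q)$. Proposition
\ref{p:nonrad} shows that a different condition is needed when this
inequality is reversed, and we do not know one.

\begin{thebibliography}{99}

\bibitem{BN} N. Buchbinder, J. Naor, \emph{The design of competitive online
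algorithms via a primal-dual approach}, Found. Trends Theor. Comput. Sci. 3 (2009).

\bibitem{CO} C. Cascante, J. M. Ortega, \emph{Two weight norm inequalities
for vector-valued operators}, arXiv:1506.06901.

\bibitem{COV} C. Cascante, J. M. Ortega, I. E. Verbitsky, \emph{On
$L^p$--$L^q$ trace inequalities}, J. London Math. Soc. 74 (2006).

\bibitem{CS} T. Chen, W. Sun, \emph{Hardy--Littlewood--Sobolev inequality on
mixed-norm Lebesgue spaces}, arXiv:1912.03712.

\bibitem{CK} M. Christ, A. Kiselev, \emph{Maximal functions associated to
filtrations}, J. Funct. Anal. 179 (2001).

\bibitem{DL} P. D'Ancona, R. Luc\`a, \emph{Stein--Weiss and
Caffarelli--Kohn--Nirenberg inequalities with angular integrability},
J. Math. Anal. Appl. 388 (2012); arXiv:1105.5930.

\bibitem{DDD} P. L. De N\'apoli, I. Drelichman, R. G. Dur\'an, \emph{On
weighted inequalities for fractional integrals of radial functions},
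Illinois J. Math. 55 (2011).

\bibitem{Gi} Y. Giga, \emph{Solutions for semilinear parabolic equations in
$L^p$ and regularity of weak solutions of the Navier--Stokes system},
J. Differential Equations 62 (1986).

\bibitem{Ha} T. S. H\"anninen, \emph{Two weight inequality for vector-valued
positive dyadic operators by parallel stopping cubes}, arXiv:1404.6933.

\bibitem{HV} T. S. H\"anninen, I. E. Verbitsky, \emph{On two-weight norm
inequalities for positive dyadic operators}, arXiv:1809.10800.

\bibitem{LSU} M. T. Lacey, E. T. Sawyer, I. Uriarte-Tuero, \emph{Two weight
inequalities for discrete positive operators}, arXiv:0911.3437.

\bibitem{Lai} J. Lai, \emph{A new two weight estimates for a vector-valued
positive operator}, arXiv:1503.06778.

\bibitem{Lu} R. Luc\`a, \emph{Inequalities with angular integrability and
applications}, Ph.D. thesis, arXiv:1308.4361.

\bibitem{Ma} V. G. Maz'ya, \emph{Sobolev spaces}, Springer, 1985.

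\bibitem{NTV} F. Nazarov, S. Treil, A. Volberg, \emph{The Bellman functions
and two-weight inequalities for Haar multipliers}, J. Amer. Math. Soc. 12 (1999).

\bibitem{Ngo} Q. A. Ng\^o, \emph{All conditions for Stein--Weiss
inequalities are necessary}, arXiv:2110.14220.

\bibitem{Ru} B. S. Rubin, \emph{One-dimensional representation, inversion
and certain properties of Riesz potentials of radial functions},
Mat. Zametki 34 (1983).

\bibitem{Sa} E. T. Sawyer, \emph{A characterization of two weight norm
inequalities for fractional and Poisson integrals},
Trans. Amer. Math. Soc. 308 (1988).

\bibitem{SWh} E. T. Sawyer, R. L. Wheeden, \emph{Weighted inequalities for
fractional integrals on Euclidean and homogeneous spaces},
Amer. J. Math. 114 (1992).

\bibitem{SS} G. Sinnamon, V. D. Stepanov, \emph{The weighted Hardy
inequality: new proofs and the case $p=1$}, J. London Math. Soc. 54 (1996).

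\bibitem{St} E. M. Stein, \emph{Topics in harmonic analysis related to the
Littlewood--Paley theory}, Princeton University Press, 1970.

\bibitem{SW} E. M. Stein, G. Weiss, \emph{Fractional integrals on
$n$-dimensional Euclidean space}, J. Math. Mech. 7 (1958).

\bibitem{Ta} H. Tanaka, \emph{A characterization of two-weight trace
inequalities for positive dyadic operators in the upper triangle case},
Potential Anal. 41 (2014).

\bibitem{Tr} S. Treil, \emph{A remark on two weight estimates for positive
dyadic operators}, in: Operator-related function theory and time-frequency
analysis, Abel Symp. 9, Springer, 2015.

\bibitem{Ve} I. E. Verbitsky, \emph{Imbedding and multiplier theorems for
discrete Littlewood--Paley spaces}, Pacific J. Math. 176 (1996).

\end{thebibliography}

\end{document}
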